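# Combinatorics of hard particles on planar maps with prescribed face degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of hard particles on the vertices of planar bipartite maps with arbitrary prescribed *face* degrees. The solution covers every exclusion rule bounding the number of particles per edge, and includes the hard-square model on random quadrangulations. The generating function is a Legendre transform of generating polynomials of plane trees, and is determined by a system of equations with nonnegative coefficients. At unit fugacity we obtain a product formula that extends Tutte's slicings formula. For instance, a uniform rooted quadrangulation with $n$ faces has on average exactly $3\,(5/3)^n$ independent sets. We then prove that, although these maps are bipartite, hard particles never crystallize on them. At each fugacity the staggered susceptibility is bounded uniformly over all sizes and all face degrees. For bounded degrees and any exclusion rule, the free energy is analytic and the counting exponent is that of pure gravity.

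## 1. Introduction

Planar maps may be counted with a control either on their vertex degrees or on their face degrees. For undecorated maps, duality makes the two problems equivalent. They become very different once the vertices carry interacting particles.

The first problem is well understood. Particles subject to an exclusion rule, on maps with prescribed vertex degrees, are described by a chain of Hermitian matrices, and several such models have also been solved by bijections with trees [1-3]. Bouttier, Di Francesco and Guitter found in Ref. [2] that hard particles do not crystallize on arbitrary tetravalent or trivalent maps, but do so when the maps are required to be bipartite. On bicubic maps the transition occurs at fugacity $z=32$ and belongs to the Ising class. Its combinatorics is the subject of Ref. [1]. Hard particles on general planar maps, with no degree constraint, were counted in Ref. [4].

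The second problem concerns the standard ensembles of random geometry: quadrangulations, $2m$-angulations and more generally bipartite maps with prescribed face degrees [5,6]. It is not described by the above chain of matrices. A rectangular matrix integral for its simplest instance, hard particles on the vertices of quadrangulations, was written down by Di Francesco in the last section of Ref. [7], and we know of no solution. This instance is a natural random version of the hard-square model, which, unlike Baxter's hard hexagons [8], is unsolved on the regular lattice. Since quadrangulations are bipartite, the results of Ref. [2] suggest an Ising transition.

We solve here the second problem for all face degrees, all exclusion rules and all fugacities, and we show that the suggested transition does not exist. Bipartiteness is therefore not sufficient for crystallization on random maps.

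The method starts from the Stanley–Féray formula for characters of the symmetric group [9,10]. That formula involves maps embedded in a Young diagram, also known as layered maps [11], and an exclusion rule is precisely such an embedding. It follows that the partition function in all genera is a Schur function, hence a solution of the KP hierarchy. We then solve the planar limit of this hierarchy by the hodograph method [12,13]. The use of KP in map enumeration is familiar [14]. The case of one face, that of trees, is known [10,15-17], and character polynomials for several cycles were studied in Ref. [18]. What is new is the solution for an arbitrary number of faces, together with its enumerative and physical consequences.

Sect. 2 defines the model and Sect. 3 states the results. Sect. 4 gathers the facts that we need on trees and on the KP hierarchy. The main theorem and the product formula are proved in Sect. 5. The absence of crystallization is proved in Sect. 6, which ends with the case of hard squares. Sect. 7 contains some concluding remarks.

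## 2. The problem of hard particles on maps with prescribed face degrees

### 2.1. Exclusion rules

Our maps are connected and planar, have at least one edge, and may have multiple edges. Their vertices are black or white, and every edge joins the two colors. A map is *rooted* if one edge is marked. Its *profile* is $\mu=(n_1,n_2,\dots)$, where $n_m$ is the number of faces of degree $2m$. The numbers of edges and vertices are then
$$E=\sum_m m\,n_m,\qquad V=2+\sum_m (m-1)\,n_m .$$

Fix $p\ge1$. We put particles on the vertices, with the rule that the two ends of an edge carry at most $p-1$ particles in total. We give the *type* $2\ell+1$ to a black vertex with $\ell$ particles, and the type $2(p-\ell)$ to a white vertex with $\ell$ particles. Types range from $1$ to $2p$, and the rule becomes:

*a black vertex of (odd) type $i$ and a white vertex of (even) type $j$ may be adjacent if and only if $i<j$.*

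Let $A$ be the symmetric $2p\times2p$ matrix with $A_{ij}=A_{ji}=1$ for such pairs, and $0$ elsewhere. We attach a weight $t_i$ to each vertex of type $i$, and denote by $Z_\mu(t)$ the total weight of all configurations on all rooted maps of profile $\mu$. With a weight $g_m$ per face of degree $2m$, and $g^\mu=\prod_m g_m^{n_m}$, the generating function is
$$G=\tfrac12\,t\cdot At+\sum_{\mu\neq0}Z_\mu(t)\,g^\mu. \tag{2.1}$$
The first term is added for convenience. Exchanging the colors reverses the order of the types, $i\mapsto 2p+1-i$, and leaves $G$ invariant.

### 2.2. Hard particles and the order parameter

Hard particles correspond to $p=2$. The types $1,2,3,4$ then stand for black-empty, white-occupied, black-occupied and white-empty vertices, and a fugacity $z$ corresponds to $t=(1,z,z,1)$.

As in Refs. [1,2], the map and the particles are sampled together, with a probability proportional to their weight. We write $\langle\cdot\rangle_\mu$ for the average at fixed profile. Let $N$ be the number of particles, and let $M$ be the number of particles on black vertices minus that on white vertices. By symmetry $\langle M\rangle_\mu=0$. A crystal would have $\langle M^2\rangle_\mu$ of order $V^2$. At a continuous crystallization point, the staggered susceptibility $\langle M^2\rangle_\mu/V$ would diverge with the size.

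## 3. Solution via plane trees: main results

### 3.1. Tree polynomials and main theorem

Let $T_m(R_1,\dots,R_{2p})$ be the generating polynomial of rooted plane trees with $m$ edges that obey the exclusion rule, with a weight $R_i$ per vertex of type $i$. It is homogeneous of degree $m+1$, and $T_1=\frac12R\cdot AR$. Write $\nabla_i=\partial/\partial R_i$, with $\nabla_0=\nabla_{2p+1}=0$. The matrix $A$ is invertible, and the vector $h_m=A^{-1}\nabla T_m$ has components
$$h_{m,i}=(-1)^i\,(\nabla_{i-1}-\nabla_{i+1})\,T_m . \tag{3.1}$$

Despite the signs, *these polynomials have nonnegative coefficients*. Indeed, let $i$ be even. A black vertex can have type $i-1$ if all its neighbors have type at least $i$, and type $i+1$ if they all have type at least $i+2$. Hence $h_{m,i}$ counts trees with a marked black vertex, carrying neither type nor weight, whose neighbors have minimal type exactly $i$. For odd $i$, the marked vertex is white and its neighbors have maximal type exactly $i$.

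**Main theorem.** *Let $R=(R_1,\dots,R_{2p})$ be the unique vector of formal power series in $g_1,g_2,\dots$ such that*
$$R_i=t_i+\sum_{m\ge1}g_m\,h_{m,i}(R). \tag{3.2}$$
*Then*
$$G=t\cdot AR-T_1(R)+\sum_{m\ge1}g_m\,T_m(R), \tag{3.3}$$
*and*
$$\frac{\partial G}{\partial t_i}=(AR)_i,\qquad \frac{\partial G}{\partial g_m}=T_m(R). \tag{3.4}$$

In particular, $G$ is algebraic when the face degrees are bounded. For hard particles we have $R_1=R_4=R$ and $R_2=R_3=S$, and we will see that Eq. (3.2) reads
$$\begin{aligned}
R&=1+\sum_{m\ge1}g_m\sum_{j=0}^{m-1}\binom mj\binom{2m-1}{m-1-j}R^{m-j}S^j,\\
S&=z+\sum_{m\ge1}g_m\sum_{j=0}^{m-1}\binom{m-1}j\binom{2m}{m-1-j}R^{m-1-j}S^{j+1}.
\end{aligned} \tag{3.5}$$

### 3.2. A product formula

**Corollary.** *The number of rooted maps of profile $\mu$ equipped with a configuration of at most $p-1$ particles per edge is*
$$Z_\mu(1,\dots,1)=p(p+1)\,\frac{E!}{V!}\,\prod_{m\ge1}\frac1{n_m!}\binom{(p+1)m-1}{m-1}^{n_m}. \tag{3.6}$$

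For $p=1$ this is Tutte's slicings formula [5]. For a single face it is the tree formula of Ref. [16]. Dividing the case $p=2$ by the case $p=1$, we find that the average number of independent sets of a uniform rooted map with face degrees $2m_1,\dots,2m_n$ factorizes over the faces:
$$3\,\prod_{f=1}^n\binom{3m_f-1}{m_f-1}\Big/\binom{2m_f-1}{m_f-1}. \tag{3.7}$$
It equals $3\,(5/3)^n$ for quadrangulations and $3\,(14/5)^n$ for hexangulations.

Call *alternating* a numbering of the vertices by $1,\dots,V$ that increases along each edge from black to white. The number of configurations on a fixed map is a polynomial in $p$, the order polynomial of the map. Its leading term is $p^V/V!$ times the number of alternating numberings. The number of rooted maps of profile $\mu$ with an alternating numbering is therefore
$$E!\,\prod_{m\ge1}\frac1{n_m!}\left(\frac{m^{m}}{m!}\right)^{n_m}. \tag{3.8}$$
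For one face we recover the count $m^m$ of alternating plane trees [19].

### 3.3. Absence of crystallization

The first statement holds for all face degrees, bounded or not.

**Theorem A.** *For every $z>0$ there is a constant $C(z)$ such that hard particles at fugacity $z$ satisfy, for every profile $\mu$,*
$$\langle M^2\rangle_\mu\le C(z)\,V. \tag{3.9}$$

The second one holds for all exclusion rules and allows for staggered fugacities.

**Theorem B.** *Let $p\geq1$. Let $q_1,\dots,q_d\ge0$, with $q_m>0$ for some $m\ge2$. Let $Z_n(t)$ be the partition function of rooted maps with $n$ faces, with weight $q_m$ per face of degree $2m\le 2d$ and no larger faces. There are positive real-analytic functions $\rho$ and $\gamma$ on $(0,\infty)^{2p}$ such that*
$$Z_n(t)=\gamma(t)\,\rho(t)^{-n}\,n^{-5/2}\,\bigl(1+O(1/n)\bigr), \tag{3.10}$$
*uniformly in a complex neighborhood of each point.*

The free energy $-\log\rho$ thus has no singularity at positive weights. None of the critical or multicritical points known for prescribed vertex degrees [1,2] survives.

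### 3.4. Hard squares

For quadrangulations, with $g_2=g$, Eq. (3.5) reduces to
$$R=1+g\,(3R^2+2RS),\qquad S=z+g\,(4RS+S^2), \tag{3.11}$$
and
$$G=1+2z+2g\,(1+3z+z^2)+g^2(9+36z+26z^2+4z^3)+g^3(54+270z+308z^2+108z^3+10z^4)+\cdots$$
The term in $g^2$ is easily checked by hand. Of the nine rooted quadrangulations with two faces, one is a $4$-cycle, four are paths with a doubled edge, and four are stars with a doubled edge. Their independence polynomials are $1+4z+2z^2$, $1+4z+3z^2$ and $1+4z+3z^2+z^3$.

We show in Sect. 6.5 that the critical line is given, for all $z>0$, by
$$z=\frac{y^2(y-1)(y+3)}{4(2y+1)},\qquad g_c=\frac{2y+1}{(y^2+y+4)^2},\qquad y>1. \tag{3.12}$$
As the number $n$ of faces tends to infinity,
$$\frac{\langle N\rangle}{n}\to\frac z{y+z},\qquad
\frac{\langle M^2\rangle}{n}\to\frac z{y+z}\left(1+\frac{(y-1)(y+3)(3y^2+3y+1)}{8(y+1)^2}\right). \tag{3.13}$$

## 4. Trees, characters and the KP hierarchy: generalities

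All series below are formal. Rational functions of $w$ are expanded at infinity, $[w^k]$ extracts a coefficient, and a prime denotes $\partial/\partial w$.

### 4.1. Preamble: a rational function for trees

Given $R_1,\dots,R_{2p}$, define $u_0,\dots,u_{2p}$ by
$$u_i-u_{i-1}=(-1)^{i-1}R_i,\qquad \sum_{i=0}^{2p}(-1)^iu_i=0,$$
and set
$$X(w)=\prod_{i=0}^{2p}(w-u_i)^{(-1)^i}=w+O(1/w). \tag{4.1}$$
Let $B_m(w)$ be the polynomial part of $X(w)^m$, so that $B_1=w$. The next statement is known in other forms [15,17]. We include its short proof.

**Proposition (C1).** *The inverse series of $X$ is $\hat\omega(x)=x-\sum_{m\ge1}T_m(R)\,x^{-m}$.*

Let $\Gamma_i$ count plane trees planted at an unweighted vertex of type $i$, with an extra weight $1/x$ per edge. These series are determined by
$$\frac1{\Gamma_i}=1-\frac1x\sum_jA_{ij}R_j\Gamma_j. \tag{4.2}$$
We claim that, with $w$ defined by $X(w)=x$,
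$$\Gamma_i=\prod_{l\ge i}(w-u_l)^{(-1)^l}\quad(i\text{ odd}),\qquad \Gamma_i=\prod_{l<i}(w-u_l)^{(-1)^l}\quad(i\text{ even}).$$
Indeed, these expressions are $1+O(1/x)$. Completed by $\Gamma_0=\Gamma_{2p+1}=1$, they satisfy $\Gamma_j\Gamma_{j+1}=x/(w-u_j)$ for even $j$. Moreover $\Gamma_{i-1}/\Gamma_{i+1}=(w-u_i)/(w-u_{i-1})$ for $1\le i\le2p$. It follows that
$$(-1)^i\left(\frac1{\Gamma_{i+1}}-\frac1{\Gamma_{i-1}}\right)=\frac{R_i\Gamma_i}x ,$$
and telescopic sums of these relations give Eq. (4.2).

Finally, Eq. (4.2) for $i=2p$ gives
$$\sum_{i\text{ odd}}R_i\Gamma_i=x-\frac{x}{\Gamma_{2p}}=x-w+u_{2p}.$$
The left-hand side is $\sum_{i\text{ odd}}R_i+\sum_mT_mx^{-m}$. Since $x-w=O(1/x)$, this proves (C1).

**Proposition (C2).** *For $0\le i\le 2p$, we have $B_m(u_i)=(\nabla_i+\nabla_{i+1})\,T_m$. In particular,*
$$h_{m,i}=(-1)^{i-1}\bigl(B_m(u_i)-B_m(u_{i-1})\bigr). \tag{4.3}$$

By (C1) and a change of variable in the residue, $m\,T_m=[w^{-1}]X^m$. This residue is invariant under a common translation of the $u_i$. The identity therefore holds for independent $u_i$, with $R_i=(-1)^{i-1}(u_i-u_{i-1})$. We differentiate it with respect to $u_i$. On the left we get $m(-1)^{i-1}(\nabla_i+\nabla_{i+1})T_m$. On the right we get
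$$m(-1)^{i-1}[w^{-1}]\frac{X^m}{w-u_i}=m(-1)^{i-1}B_m(u_i).$$
This proves (C2).

### 4.2. The partition function in all genera

A bicolored map of any genus, connected or not, with edges labeled $1,\dots,n$, is a pair of permutations $\sigma_\bullet,\sigma_\circ\in\mathfrak S_n$. Their cycles are the black and white vertices. The cycles of length $m$ of $\sigma_\bullet\sigma_\circ$ are the faces of degree $2m$. Let $\mathcal N(\sigma_\bullet,\sigma_\circ)$ be the total weight of the allowed assignments of types, and let $g_\pi$ be the product of $g_{|c|}$ over the cycles $c$ of $\pi$. Define
$$\tau=\sum_{n\ge0}\frac1{n!}\sum_{\sigma_\bullet,\sigma_\circ\in\mathfrak S_n}\mathcal N(\sigma_\bullet,\sigma_\circ)\,g_{\sigma_\bullet\sigma_\circ}.$$
Then $\log\tau=\sum_{k\ge0}\mathcal F_k$, where $\mathcal F_k$ counts connected maps of genus $k$. We set
$$s_m=\frac{g_m}m,\qquad \partial_m=\frac{\partial}{\partial s_m},\qquad D(x)=\sum_{m\ge1}\frac{x^{-m}}m\,\partial_m .$$

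We use two published results.

(i) *The Stanley–Féray formula* ([9]; [10], Theorem 2). Let $\chi^\lambda$ be the irreducible character attached to a Young diagram $\lambda$ with $L$ boxes. For $\pi\in\mathfrak S_n\subset\mathfrak S_L$,
$$\frac{L!}{(L-n)!}\,\frac{\chi^\lambda(\pi)}{\chi^\lambda(\mathrm{id})}=\sum_{\substack{\sigma_\bullet,\sigma_\circ\in\mathfrak S_n\\ \sigma_\bullet\sigma_\circ=\pi}}\operatorname{sgn}(\sigma_\bullet)\,\mathcal N^\lambda(\sigma_\bullet,\sigma_\circ). \tag{4.4}$$
Here $\mathcal N^\lambda$ counts the ways to assign a column to each cycle of $\sigma_\bullet$ and a row to each cycle of $\sigma_\circ$, so that any two intersecting cycles specify a box of $\lambda$.

(ii) *The differential Fay identity* [13,20]. Every Schur function, with power sums $ms_m$, is a tau-function of the KP hierarchy. Every such tau-function satisfies
$$(x-y)\,(\tau\,\tau_{xy}-\tau_x\tau_y)=\tau_y\,\partial_1\tau_x-\tau_x\,\partial_1\tau_y, \tag{4.5}$$
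where $\tau_x=e^{-D(x)}\tau$ and $\tau_{xy}=e^{-D(x)-D(y)}\tau$. This identity is preserved by translations of the $s_m$ and by the scalings $s_m\to c^ms_m$.

Take positive integers $a_1,\dots,a_{2p}$. Let $\lambda$ have, for each even $j$, $a_j$ rows of length $a_1+a_3+\dots+a_{j-1}$. Give these rows the type $j$. Give the first $a_1$ columns the type $1$, the next $a_3$ the type $3$, and so on. A column of type $i$ and a row of type $j$ specify a box of $\lambda$ exactly when $i<j$. Hence, at $t_i=(-1)^ia_i$,
$$\operatorname{sgn}(\sigma_\bullet)\,\mathcal N^\lambda=(-1)^n\,\mathcal N.$$

Now evaluate the Schur function of $\lambda$ at the power sums $\delta_{m,1}+(-1)^mg_m$, using the Frobenius formula. Selecting the fixed points that receive the weight $\delta_{m,1}$, we obtain
$$\frac1{L!}\sum_{n=0}^L\binom Ln(-1)^n\sum_{\pi\in\mathfrak S_n}\chi^\lambda(\pi)\,g_\pi .$$
By Eq. (4.4), this is $\chi^\lambda(\mathrm{id})/L!$ times the sum of the terms $n\le L$ of $\tau$.

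Each coefficient of Eq. (4.5) is a relation among finitely many coefficients of $\tau$, and these are polynomials in $t$. We have just shown that the relation holds at $t_i=(-1)^ia_i$ whenever the $a_i$ are all large. It therefore holds identically, so *our series $\tau$ satisfies Eq. (4.5)*.

### 4.3. The planar limit

Substitute $t\to t/\hbar$ and $s_m\to\hbar^{m}(s_m/\hbar)$. By Euler's formula, $\log\tau$ becomes $\Phi=\sum_k\hbar^{2k-2}\mathcal F_k$. The new series satisfies Eq. (4.5) with every $\partial_m$ replaced by $\hbar\partial_m$. After division by $(x-y)\tau_x\tau_y$, this reads
$$\exp\Bigl[(e^{-\hbar D(x)}-1)(e^{-\hbar D(y)}-1)\Phi\Bigr]=1+\hbar\,\frac{(e^{-\hbar D(x)}-e^{-\hbar D(y)})\,\partial_1\Phi}{x-y}.$$
Both sides are power series in $\hbar$. At $\hbar=0$ we get
$$e^{D(x)D(y)\mathcal F_0}=\frac{\omega(x)-\omega(y)}{x-y},\qquad \omega(x)=x-D(x)\,\partial_1\mathcal F_0. \tag{4.6}$$

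The series $\partial_m\mathcal F_0$ counts planar maps with a marked black corner in an unweighted face of degree $2m$. For $m=1$, we may collapse this face into a root edge, unless the map is a single edge. That exception produces the first term of Eq. (2.1). Hence $\partial_1\mathcal F_0=G$ and
$$\omega(x)=x-\sum_{m\ge1}\frac{\partial G}{\partial g_m}\,x^{-m}. \tag{4.7}$$

For any series $\omega(x)=x+O(1/x)$, let $Q_m$ be the unique polynomial such that $Q_m(\omega(x))=x^m+O(1/x)$.

**Proposition (C3).** *The series (4.7) is the unique series $x+O(1/x)$, with coefficients power series in the $g_m$, that satisfies*
$$\partial_m\,\omega(x)=\partial_1\bigl[Q_m(\omega(x))\bigr]\qquad(m\ge2) \tag{4.8}$$
*and reduces, when $g_2=g_3=\dots=0$, to*
$$x-\sum_{m\ge1}\frac{T_m(t)}{(1-g_1)^{m+1}}\,x^{-m}. \tag{4.9}$$

The derivation of Eq. (4.8) is standard [13]. Define polynomials $\tilde Q_m$ by
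$$\log\frac{\omega(y)-w}{y}=-\sum_{m\geq1}\frac{\tilde Q_m(w)}{m}\,y^{-m}.$$
The coefficient of $y^{-m}$ in the logarithm of Eq. (4.6) gives $\tilde Q_m(\omega(x))=x^m-D(x)\partial_m\mathcal F_0$. Thus $\tilde Q_m=Q_m$, and applying $\partial_1$ yields Eq. (4.8).

When $g_2=g_3=\dots=0$, all unmarked faces have degree $2$. A map counted by $\partial_m\mathcal F_0$ is then a rooted plane tree with $m$ edges, in which each edge is replaced by a bundle of parallel edges. Therefore $\partial_m\mathcal F_0=T_m(t)/(1-g_1)^m$, which gives Eq. (4.9).

Each coefficient of the right-hand side of Eq. (4.8) is a polynomial in finitely many coefficients of $\omega$ and their $\partial_1$-derivatives. Uniqueness follows by induction on the total degree in $g_2,g_3,\dots$

## 5. Application to maps with particles: proof of the main theorem

### 5.1. Solving the hierarchy

We may assume that only $g_1,\dots,g_d$ are nonzero, with $d$ arbitrary. Let $R$ solve Eq. (3.2), and let $u_i$, $X$, $B_m$ and $\hat\omega$ be built from $R$ as in Sect. 4.1. We will show that $\hat\omega$ has the two properties listed in (C3).

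When $g_2=g_3=\dots=0$ we have $R=t/(1-g_1)$, since $h_1=R$. By (C1) and homogeneity, $\hat\omega$ then reduces to Eq. (4.9).

To prove Eq. (4.8), introduce the polynomial
$$P(w)=w-\sum_mg_mB_m(w).$$
Eq. (3.2) says that $\nabla(T_1-\sum_mg_mT_m)=At$. By (C2),
$$P(u_i)=(At)_i+(At)_{i+1}, \tag{5.1}$$
with the convention $(At)_0=(At)_{2p+1}=0$. The point is that *these values do not depend on the $g_m$*.

Taking derivatives at fixed $w$, consider
$$\Omega_m=\frac{X'\,\partial_mP-P'\,\partial_mX}{X}=\sum_{i=0}^{2p}(-1)^i\,\frac{\partial_mP(w)+P'(w)\,\partial_mu_i}{w-u_i}.$$
By Eq. (5.1), the $i$-th numerator vanishes at $w=u_i$. So $\Omega_m$ is a polynomial in $w$. On the other hand, $P=X-\sum_kg_kX^k+\mathcal E$ with $\mathcal E=O(1/w)$, so that
$$X'\,\partial_mP-P'\,\partial_mX=-mX^mX'+X'\,\partial_m\mathcal E-\mathcal E'\,\partial_mX=-mX^mX'+O(1/w).$$
Hence $\Omega_m$ is the polynomial part of $-(X^m)'$, that is, $\Omega_m=-B_m'$.

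In particular $\Omega_m=B_m'\,\Omega_1$, which we rewrite as
$$\frac{\partial_mX-B_m'\,\partial_1X}{X'}=\frac{\partial_mP-B_m'\,\partial_1P}{P'}. \tag{5.2}$$
Since $P'=1$ when all the $g_m$ vanish, the right-hand side is a polynomial in $w$ at each order in the $g_m$. For the left-hand side, note that $\partial_mX$ and $\partial_1X$ are $O(1/w)$, and that $B_m'=mX^{m-1}X'+O(w^{-2})$. It therefore equals $-\partial_1(X^m)+O(1/w)$. Both sides are thus equal to $-\partial_1B_m$, and
$$\partial_mX=B_m'\,\partial_1X-X'\,\partial_1B_m .$$

Differentiating $X(\hat\omega(x))=x$ gives $\partial_m\hat\omega=-\partial_mX/X'$. The last equation then becomes
$$\partial_m\hat\omega=B_m'(\hat\omega)\,\partial_1\hat\omega+(\partial_1B_m)(\hat\omega)=\partial_1\bigl[B_m(\hat\omega)\bigr].$$
As $B_m(\hat\omega(x))=x^m+O(1/x)$, this is Eq. (4.8).

By (C3), $\hat\omega=\omega$. Comparing (C1) with Eq. (4.7), we obtain $\partial G/\partial g_m=T_m(R)$.

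Finally, Eq. (3.2) expresses that the right-hand side of Eq. (3.3) is stationary with respect to $R$. Its derivatives with respect to $g_m$ and $t_i$ are therefore $T_m(R)$ and $(AR)_i$. It equals $\frac12t\cdot At$ when all the $g_m$ vanish, so it coincides with $G$. The main theorem is proved.

### 5.2. Specializations

Taking the polynomial part commutes with translations of $w$. In Eq. (4.3) we may thus choose $u_1$ as the origin.

If all the $R_i$ equal $R$, then $X=(w+R)^{p+1}/w^p$ and, for every $i$,
$$h_{m,i}=B_m(0)-B_m(-R)=R\,[w^{-1}]\frac{X^m}{w(w+R)}=\binom{(p+1)m-1}{m-1}R^m .$$
When all the $t_i$ equal $t$, the system (3.2) therefore reduces to
$$R=t+\sum_mg_m\,c_m\,R^m,\qquad c_m=\binom{(p+1)m-1}{m-1},$$
and Eq. (3.4) gives $dG/dt=p(p+1)R$. By Lagrange inversion,
$$[g^\mu]R=\frac{E!}{(V-1)!}\;t^{V-1}\prod_m\frac{c_m^{n_m}}{n_m!}.$$
Since $Z_\mu$ is proportional to $t^V$, an integration proves the corollary.

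For hard particles, the color symmetry gives $R_1=R_4=R$ and $R_2=R_3=S$. Then $u_1=u_3=0$, $u_0=u_4=-R$, $u_2=-S$, and
$$X=\frac{(w+R)^2(w+S)}{w^2}.$$
The same computation gives
$$h_{m,1}=R\,[w^{2m}](w+R)^{2m-1}(w+S)^m,\qquad h_{m,2}=S\,[w^{2m}](w+R)^{2m}(w+S)^{m-1},$$
which is Eq. (3.5). We will also need
$$B_m'(u_1)=[w^{2m+1}](w+R)^{2m}(w+S)^m,\qquad B_m'(u_0)=[w^{2m}](w+R)^{2m-2}(w+S)^m. \tag{5.3}$$

## 6. Absence of crystallization: proofs

We write $f\ll f^*$ when each coefficient of the series $f$ is at most the corresponding coefficient of $f^*$. In Sects. 6.1 and 6.3 we take $p=2$.

### 6.1. An exact expression for the staggered susceptibility

Eq. (3.4) gives $\partial G/\partial t_2=R_1$ and $\partial G/\partial t_3=R_4$, as well as $\partial G/\partial t_1=R_2+R_4$ and $\partial G/\partial t_4=R_1+R_3$. At $t=(1,z,z,1)$ we thus have
$$Z_\mu\langle N\rangle_\mu=2z\,[g^\mu]R,\qquad Z_\mu\langle V-N\rangle_\mu=2\,[g^\mu](R+S). \tag{6.1}$$

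Let $\Delta=\partial/\partial t_3-\partial/\partial t_2$. Reversing the order of the $t_i$ reverses that of the $R_i$ and of the $u_i$. It therefore leaves $X$ and $P$ unchanged, and $\Delta P=0$ at the symmetric point $t=(1,z,z,1)$. The values (5.1) are, for $i=0,\dots,4$,
$$t_2+t_4,\qquad t_1+t_2+t_4,\qquad t_1+t_4,\qquad t_1+t_3+t_4,\qquad t_1+t_3 .$$
Applying $\Delta$, we find that $P'(u_i)\,\Delta u_i$ equals $-1,-1,0,1,1$ respectively. Set
$$K=\frac1{P'(u_1)},\qquad \tilde K=\frac1{P'(u_0)}.$$
Both series have nonnegative coefficients, by Eq. (5.3). Since $R_1=u_1-u_0$ and $R_4=u_3-u_4$, we get
$$\Delta^2G=\Delta(R_4-R_1)=2(K-\tilde K).$$
Finally $Z_\mu\langle M^2\rangle_\mu=Z_\mu\langle N\rangle_\mu+z^2[g^\mu]\Delta^2G$, that is,
$$\langle M^2\rangle_\mu=\langle N\rangle_\mu\left(1+z\,\frac{[g^\mu](K-\tilde K)}{[g^\mu]R}\right). \tag{6.2}$$
Theorem A will follow if $K$ is dominated, coefficient by coefficient, by a multiple of $R$.

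### 6.2. An inequality for trees

**Proposition (C4).** *Let $R=1+\sum_\alpha v_\alpha R^{d_\alpha}$, where the $v_\alpha$ are formal variables and the $d_\alpha$ are positive integers. Let $a\ge1$, $0<\varepsilon<1$ and $0\le r_\alpha\le\min\bigl(a,(1-\varepsilon)d_\alpha\bigr)$. Then*
$$\frac1{1-\sum_\alpha r_\alpha v_\alpha R^{d_\alpha-1}}\ll\frac a{\varepsilon^2}\,R .$$

We may replace each variable by a sum of copies. It is therefore enough to compare the coefficients of a product $v_1\cdots v_n$ of distinct variables, with $n\ge1$. Let $\delta=d_1+\dots+d_n$. If $\delta=n$, the coefficient on the left is $n!\,r_1\cdots r_n$ and that of $R$ is $n!$, so we assume $\delta>n$.

By Lagrange inversion, a product of $n'$ distinct variables whose $d_\alpha$ add up to $\delta'$ has, in $R^k$, the coefficient
$$k\,\frac{(k+\delta'-1)!}{(k+\delta'-n')!}\qquad(k+\delta'\ge1).$$
Expand the geometric series. A term is an ordered choice of $l$ distinct indices $\alpha_1,\dots,\alpha_l$. It leaves a factor $R^k$ with $k=\sum_i(d_{\alpha_i}-1)$, and then $k+\delta'=\delta-l$ and $n'=n-l$. The ratio of the coefficient on the left to that of $R$ is therefore
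$$\sum_{l=1}^n\ \sum_{\alpha_1,\dots,\alpha_l}r_{\alpha_1}\cdots r_{\alpha_l}\,\frac{k\,(\delta-n+1)}{\delta(\delta-1)\cdots(\delta-l)} .$$

By symmetry we may replace $k$ by $l\,(d_{\alpha_1}-1)$. Only the indices $\alpha_1$ with $d_{\alpha_1}\ge2$ then contribute. For such an index,
$$\sum_{\alpha_2,\dots,\alpha_l}d_{\alpha_2}\cdots d_{\alpha_l}\le(\delta-2)(\delta-3)\cdots(\delta-l).$$
Indeed, the left-hand side counts ordered choices of $l-1$ objects from distinct groups of sizes $d_\alpha$, and these groups contain at most $\delta-2$ objects in all. Moreover $\sum_\alpha r_\alpha(d_\alpha-1)\le a(\delta-n)$. The ratio is thus at most
$$a\,\frac{(\delta-n)(\delta-n+1)}{\delta(\delta-1)}\sum_{l\ge1}l\,(1-\varepsilon)^{l-1}\le\frac a{\varepsilon^2},$$
which proves (C4).

### 6.3. Proof of Theorem A

Faces of degree $2$ only multiply edges. If all faces have degree $2$, then $V=2$ and there is nothing to prove. Otherwise, collapsing these faces sends a constant number of rooted maps onto each rooted map of the reduced profile, and does not affect the particles. We may thus set $g_1=0$.

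We first compare $S$ with $R$. The independence polynomial of a bipartite graph lies between $(1+z)^{V/2}$ and $(1+z)^V$. So does its average $I(z)$ over the rooted maps of profile $\mu$. The function $\log I$ is convex in $\log z$, with derivative $\langle N\rangle_\mu$. Taking $z'=(1+z)^{1/4}-1$, we get
$$\langle N\rangle_\mu\,\log\frac z{z'}\ \ge\ \log\frac{I(z)}{I(z')}\ \ge\ \frac V4\log(1+z).$$
Hence $\langle N\rangle_\mu\ge c\,V$, where $c\in(0,1]$ depends only on $z$. By Eq. (6.1), and by inspection for the constant terms,
$$S\ll\kappa R,\qquad \kappa=\max(3,z/c). \tag{6.3}$$

For $m\ge2$ and $0\le j\le m-1$, set
$$v_{m,j}=g_m\binom mj\binom{2m-1}{m-1-j}S^j,\qquad d_{m,j}=m-j,\qquad r_{m,j}=\frac{2m}{m+1+j}.$$
Eqs. (3.5) and (5.3) then read
$$R=1+\sum_{m,j}v_{m,j}R^{d_{m,j}},\qquad K=\frac1{1-\beta},\qquad \beta=\sum_{m,j}r_{m,j}\,v_{m,j}R^{d_{m,j}-1}.$$
We always have $r_{m,j}\le2$. For $j\le m-2$,
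$$\frac{r_{m,j}}{d_{m,j}}=\frac{2m}{m(m+1)-j(j+1)}\le\frac{2m}{4m-2}\le\frac23 .$$

Only the terms $j=m-1$, for which $r=d=1$, prevent us from applying (C4). We deal with them using Eq. (6.3). In $\beta$, the term $j=m-1$ is $g_m\,m\,S^{m-1}$, and the term $j=m-2$ is $g_m\,m^2(m-1)\,RS^{m-2}$. Let $\varepsilon=1/(2\kappa)\le1/6$. By Eq. (6.3), $\varepsilon$ times the former is $\ll$ one quarter of the latter. Hence $\beta\ll\beta^*$, where $\beta^*$ is obtained by changing $r_{m,m-1}$ into $1-\varepsilon$ and $r_{m,m-2}$ into $\frac54r_{m,m-2}$.

The new coefficients are at most $\min\bigl(\frac52,(1-\varepsilon)d_{m,j}\bigr)$. The $v_{m,j}$ are series with nonnegative coefficients and no constant term, so they may be substituted in (C4). We obtain
$$K\ll\frac1{1-\beta^*}\ll10\,\kappa^2R .$$
By Eq. (6.2), Theorem A holds with $C(z)=1+10\,z\,\kappa^2$.

### 6.4. Proof of Theorem B

Set $g_m=\theta q_m$, so that $Z_n=[\theta^n]G$ for $n\ge1$. The vector $Y=R-t$ satisfies
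$$Y=\theta\,\Psi(Y,t),\qquad \Psi=\sum_mq_mh_m(t+Y).$$
By Sect. 3.1, $\Psi$ is a polynomial with nonnegative coefficients. A star with one marked leaf shows that $h_{m,i}$ contains the monomial $R_iR_j^{m-1}$ whenever $A_{ij}=1$. The graph of $A$ is connected and $q_m>0$ for some $m\ge2$. The system is therefore nonlinear and strongly connected. The same monomials show that $\Psi(0,t)>0$, and that $[\theta^n]Y_i>0$ for all $n\ge1$, so the system is aperiodic.

These are the hypotheses of the Drmota–Lalley–Woods theorem, in its version with parameters ([21], Theorem 2.33; [22], Theorem VII.6). It states the following.

- The $Y_i$ have a common radius of convergence $\rho(t)$, analytic in $t$, which is their only singularity on the circle of convergence.
- At $\theta=\rho$, the matrix $\theta\,\partial\Psi/\partial Y$ has Perron eigenvalue $1$.
- Near that point, $Y_i=\phi_i-\psi_i\sqrt{1-\theta/\rho}$, with $\phi_i$ and $\psi_i$ analytic in $(\theta,t)$, and $\psi_i>0$ at $\theta=\rho$.
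- This representation, and the continuation to a larger slit disk, persist for $t$ in a complex neighborhood of any positive point.

By Eq. (3.4), $\partial G/\partial\theta=\sum_mq_mT_m(R)$ is a nonconstant polynomial in $R$ with nonnegative coefficients. It therefore has an expansion of the same form, with a nonzero square-root term. Singularity analysis [22] shows that $nZ_n=\gamma\,\rho^{-n}n^{-3/2}(1+O(1/n))$, uniformly in $t$. This is Theorem B.

### 6.5. The critical line of hard squares

The above theorem applies to the system (3.11). Put $r=gR$ and $\sigma=gS$. At $g=g_c$, the Jacobian matrix
$$\begin{pmatrix}6r+2\sigma&2r\\4\sigma&4r+2\sigma\end{pmatrix}$$
has eigenvalue $1$ with a positive eigenvector, which we write $(1,y-1)$ with $y>1$. These two linear conditions give
$$r=\frac1{y^2+y+4},\qquad \sigma=\frac{y(y-1)}2\,r .$$
Substituting in $g=r(1-3r-2\sigma)$ and $gz=\sigma(1-4r-\sigma)$ yields Eq. (3.12). We then compute
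$$\frac{d\log z}{dy}=\frac{6(y+1)(y^2+y-1)}{y(y-1)(y+3)(2y+1)},\qquad \frac{d\log g_c}{dy}=-\frac{6(y^2+y-1)}{(2y+1)(y^2+y+4)} .$$
So $z$ increases from $0$ to $\infty$ for $y>1$, and the limiting density is $-d\log g_c/d\log z=z/(y+z)$.

By Eq. (5.3), $K=1/(1-4r-2\sigma)$ and $\tilde K=1/(1-2r-2\sigma)$. At $g_c$ the denominators equal $2yr$ and $2(y+1)r$, which are positive. As $r$ and $\sigma$ have nonnegative coefficients, $K$ and $\tilde K$ have no pole for $|g|\le g_c$. The square-root terms of $(R,S)$ are proportional to the eigenvector $(1,y-1)$. Using $g_c=(2y+1)r^2$, we get
$$\frac{[g^n](K-\tilde K)}{[g^n]R}\ \longrightarrow\ \frac{2y+1}2\left(\frac{y+1}{y^2}-\frac y{(y+1)^2}\right).$$
Together with Eq. (6.2), this proves Eq. (3.13).

The two derivatives above vanish together at $y=(\sqrt5-1)/2$. The analytic continuation of the critical line thus has a cusp at the negative fugacity $z=(2-\sqrt5)/4$. It is the counterpart of the Lee–Yang point $z_-$ of Ref. [2]. The crystallization point $z_+$ has no counterpart.

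## 7. Conclusion

Exclusion models remain exactly solvable when the face degrees are prescribed instead of the vertex degrees, but their physics changes. The signs that appear in the solution of Ref. [1] are still present in the matrix $A^{-1}$. Here, however, they cancel within each polynomial $h_{m,i}$. What remains is a positive system of tree equations, and for bounded degrees this leaves room only for the exponent of pure gravity.

The hard-square formulas suggest how the crystal is avoided. As $z\to\infty$, the limiting density tends to $1$ rather than $1/2$. Since every edge has an empty end, the mean degree of the empty vertices diverges. The geometry thus adapts to the particles in a way that fixed vertex degrees forbid. The staggered susceptibility grows like $\frac32z^{2/3}$, and diverges only at infinite fugacity.

Two questions are left open. Our proof is not bijective, and Eqs. (3.2) and (3.6) call for a direct cutting of the maps into trees. It would also be interesting to know which restrictions on small vertex degrees restore a transition on quadrangulations.
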